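\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bs}{\mathbf s}
\newcommand{\one}{\mathbf 1}

\title[Central measures on infinite sorting networks]
{Schubert Volumes and the Central Measures on Infinite Sorting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
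We classify the central measures on infinite sorting networks, which are
the infinite reduced words in the adjacent transpositions of $\Z$ in which
every two particles swap. An extremal measure is determined by the law of
its first swap, and this can be any probability measure on $\Z$ with full
support. The probability of an initial word is the volume of a Schubert
variety. Equivalently, these volumes are the only strictly positive
minimal harmonic functions on the weak order of the finitary symmetric
group of $\Z$. For sorting networks of the half-line, the extremal measures
are instead indexed by Kingman paintboxes with infinitely many boxes and
no dust. The proof for $\Z$ combines Thoma's theorem with a
submultiplicative inequality for Demazure modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The boundary problem}
We study random infinite paths in the weak order of the infinite symmetric
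group. For an interval $I\subseteq\Z$, let $S_I$ be the group of finitely
supported permutations of $I$. It is generated by the transpositions
$s_k=(k\ k{+}1)$ that it contains. Write $\ell$ for length, and
$w\nearrow s_kw$ if $\ell(s_kw)=\ell(w)+1$. A path from the identity is a
\emph{reduced word} $(i_1,i_2,\ldots)$: the permutation
\[
  W_n=s_{i_n}\cdots s_{i_1}
\]
has length $n$ for every $n$. We regard $W_n(j)$ as the position at time
$n$ of the particle that starts at $j$. Each letter swaps two neighbouring
particles, and no pair swaps twice. An infinite reduced word is a
\emph{sorting network of $I$} if every pair of particles of $I$ swaps.

A probability measure $\mu$ on infinite reduced words is \emph{central} if
the probability of an initial word $(i_1,\ldots,i_n)$ is a function
$\varphi(W_n)$ of its product. Given $W_n$, all its $R(W_n)$ reduced
words are then equally likely. Central measures correspond to the
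\emph{normalized harmonic functions}
\begin{equation}\label{eq:harmonic}
  \varphi\ge0,\qquad \varphi(\id)=1,\qquad
  \varphi(w)=\sum_{w\nearrow w'}\varphi(w').
\end{equation}
We call $\mu$ \emph{sorting} if it is carried by sorting networks. These
measures are the infinite counterparts of the uniform sorting network on
$n$ particles \cite{AHRV07,Dau22}. The problem is to describe them all.

Zhang \cite{Zha26} recently determined the Martin boundary of the Hoffman
graph of rooted trees. He showed that its Plancherel measure, defined by a
pair of dual graded graphs \cite{Fom94}, is not extremal. On the Young
graph, by contrast, the Plancherel measure is extremal, and it is the only
nondegenerate central measure \cite{Tho64,Ver19}. This raises the question
of where the Plancherel measures of a dual pair lie among all central
measures.

Paths in both graphs come from reduced words. The Young graph is the weak
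order on the permutations whose only descent is at $0$. The increasing
labellings of a rooted tree are the reduced words of a Coxeter element in
the Coxeter group whose diagram is that tree. In both cases these words
differ only by commutations and are counted by a hook formula. The full
weak order also has braid moves, and $R(w)$ has no product formula in
general. It is again one half of a dual pair, the other half being a
weighted Bruhat order \cite{LS07}.

Central measures on the Grassmannian part of the affine weak order of
type $A$ were classified by Lecouvey and Tarrago \cite{LT18}, using the
multiplicative structure of that graph. Guilhot, Lecouvey and Tarrago
\cite{GLT23} point out that the whole affine weak order needs a different
approach. We know of no earlier classification for $S_\Z$. The local limit
of finite sorting networks \cite{ADHV19,GR19} is a different object, since
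it has no first swap.

\subsection{Main results}
For $w\in S_\Z$ of length $n$, the Postnikov--Stanley polynomial
\cite{PS09} is
\begin{equation}\label{eq:D}
  D_w(y)=\frac1{n!}\sum_{\id=w_0\lessdot w_1\lessdot\cdots\lessdot w_n=w}
         \ \prod_{r=1}^n(y_{a_r}-y_{b_r}).
\end{equation}
The sum is over saturated chains in the Bruhat order, and
$w_r=w_{r-1}\cdot(a_r\ b_r)$ with $a_r<b_r$. For a dominant weight $y$,
this is the volume of the Schubert variety of $w$. Given a probability
vector $p=(p_k)_{k\in\Z}$, put
\[
  u_j=\sum_{k\ge j}p_k,\qquad \varphi_p(w)=D_w(u).
\]
For example, $\varphi_p(s_k)=p_k$ and
$\varphi_p(s_{k\pm1}s_k)=p_kp_{k\pm1}+p_k^2/2$, while
$\varphi_p(s_ls_k)=p_kp_l$ if $|k-l|\ge2$.

\medskip
\noindent\textbf{Theorem A (Sorting networks of $\Z$).}
For every probability vector $p$, the function $\varphi_p$ defines an
extremal central measure $\mu^p$. For an extremal central measure $\mu$ on
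the weak order of $S_\Z$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\mu$ is sorting;
\item $\mu(i_1=k)>0$ for every $k\in\Z$;
\item $\mu=\mu^p$ for a vector $p$ with all entries positive.
\end{enumerate}
See Lemma~\ref{lem:sorting}, Proposition~\ref{prop:existence} and
Theorem~\ref{thm:main}.

\medskip
Thus the law of the first swap determines the law of the whole network.
The harmonicity of $\varphi_p$ is the type $A_\infty$ form of the duality
of Lam and Shimozono \cite{LS07}, and $\mu^p$ is the Plancherel measure of
their pair with weight $p$. The new assertions are that these measures are
extremal and that there are no other extremal sorting measures. For
$p=\delta_0$ we recover the Plancherel growth of Young diagrams.

The Martin kernel of the weak order is
\[
  K_w(\sigma)=\frac{R(\sigma w^{-1})}{R(\sigma)}
  \quad\text{if }\ell(\sigma w^{-1})=\ell(\sigma)-\ell(w),
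  \qquad K_w(\sigma)=0\quad\text{otherwise}.
\]

\medskip
\noindent\textbf{Corollary B (Canonical decomposition).}
Let $\mu$ be a sorting central measure on $\Z$. Almost surely, the limits
$P_k=\lim_nK_{s_k}(W_n)$ form a strictly positive probability vector, and
$K_w(W_n)\to\varphi_P(w)$ for every $w$. The vector $P$ generates the tail
$\sigma$-field modulo null sets. Its law is the unique probability measure
$\Theta$ with $\mu=\int\mu^p\,\Theta(dp)$. See
Corollary~\ref{cor:decomposition}.

\medskip
On the half-line $\N=\{1,2,\ldots\}$ the first swap again determines the
network, but its law can no longer be arbitrary. Let $\Sch_w$ denote the
Schubert polynomial of $w$. Call $a=(a_1\ge a_2\ge\cdots>0)$ with
$\sum_ja_j=1$ a \emph{full paintbox}; it is a Kingman paintbox
\cite{Kin78} with infinitely many boxes and no dust. Define $\varphi^a$ by
\begin{equation}\label{eq:paintbox}
  \prod_{1\le i\le j}\frac1{1-a_jx_i}
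  =\sum_{w\in S_\N}\varphi^a(w)\,\Sch_w(x_1,x_2,\ldots).
\end{equation}

\medskip
\noindent\textbf{Theorem C (Sorting networks of $\N$).}
The extremal sorting central measures on $\N$ are exactly those given by
the functions $\varphi^a$, where $a$ is a full paintbox. The first swap
has law $a$. See Theorem~\ref{thm:half}.

\medskip
By the equivalence of (a) and (b), under any other extremal measure some
adjacent pair of particles almost surely never swaps. Sections
\ref{sec:thoma} and \ref{sec:keys} give information on these degenerate
measures, but we do not classify them. We also do not decide whether every
limit of Martin kernels is minimal.

\subsection{Proof strategy}
Symmetric functions act on harmonic functions through the nilCoxeter
algebra, so every extremal measure has a Thoma parameter $(\alpha,\beta)$.
If $\alpha_1>0$, we condition the word to increase for a long time. One
particle then runs off to the right, and its left neighbour can never swap
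with it. A sorting measure on $\Z$ therefore has $\alpha=\beta=0$.

In that case we attach to $\varphi$ a power series $f$ in a finite window
of variables. We show that $f(t(z-\one))$ is a nonnegative combination of
key polynomials for every $t>0$. Letting $t$ and the window grow expresses
an extremal $\varphi$ as a limit of ratios
$t^{-\ell(w)}\dim V_{wc}/\dim V_c$ of dimensions of Demazure modules.

Condition (b) forces the weight $c$ to decrease on any fixed interval.
We have no control over $c$ farther away, but an inequality for Demazure
modules bounds the ratio regardless of those entries. It gives
\[
  \varphi(w)\le D_w(u),\qquad u=\lim c/t\in[0,1]^\Z.
\]
The total mass of the right-hand side is at most one on each level, so
equality holds.

\subsection{Organization}
Section~\ref{sec:prelim} collects the facts that we use about central
measures and Schubert polynomials. Section~\ref{sec:thoma} treats the
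Thoma parameter, and Section~\ref{sec:keys} develops the approximation by
Demazure modules. Section~\ref{sec:classification} proves Theorem~A and
Corollary~B, and Section~\ref{sec:half} proves Theorem~C.

\subsection*{Conventions}
Words are listed in time order, so their letters are multiplied from right
to left. Functions on $S_I$ are extended by zero to $S_\Z$; this preserves
harmonicity and extremality. We write $x^c=\prod_jx_j^{c_j}$,
$x\cdot y=\sum_jx_jy_j$ and $\one=(1,\ldots,1)$.

\section{Reduced words and Schubert polynomials}\label{sec:prelim}

\subsection{Central measures and tails}
Let $\mathcal G_n=\sigma(W_n,i_{n+1},i_{n+2},\ldots)$, and let
$\mathcal G_\infty=\bigcap_n\mathcal G_n$ be the tail $\sigma$-field. Under
a central measure, $K_w(W_n)$ is the conditional probability given
$\mathcal G_n$ of starting with a prescribed reduced word of $w$.

We use the following standard facts \cite{Dyn78}; compare
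\cite[Section~2]{Zha26}. The levels of our graph are countable, but this
causes no difficulty because each vertex is reached by finitely many paths.
\begin{enumerate}[label=(E\arabic*)]
\item A central measure is extremal if and only if its tail is trivial.
This holds if and only if every harmonic function $0\le\psi\le\varphi$ is
a multiple of $\varphi$.
\item Under any central measure, $K_w(W_n)$ converges almost surely to a
limit $\varphi_\infty(w)$. The random function $\varphi_\infty$ is almost
surely an extremal normalized harmonic function. It describes the
conditional law of the word given $\mathcal G_\infty$, and
$\E\varphi_\infty=\varphi$.
\end{enumerate}
We refer to the values of $\varphi_\infty$ as the \emph{components} of
$\varphi$.

\begin{lemma}[Sorting criterion]\label{lem:sorting}
An extremal central measure on $S_I$ is sorting if and only if
$\varphi(s_k)>0$ for every $s_k\in S_I$.
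\end{lemma}
\begin{proof}
Particles $k$ and $k+1$ have swapped by time $n$ precisely when $W_n$ has
a reduced word starting with $k$. By centrality, they swap with positive
probability if and only if $\varphi(s_k)>0$. The event that they swap is a
tail event, so its probability is zero or one. If all adjacent pairs swap,
then for $i<j$ we eventually have $W_n(i)>W_n(i+1)>\cdots>W_n(j)$, so all
pairs swap.
\end{proof}

\subsection{The nilCoxeter algebra}
Let $T_w$, $w\in S_\Z$, multiply by $T_vT_w=T_{vw}$ if
$\ell(vw)=\ell(v)+\ell(w)$, and by $T_vT_w=0$ otherwise. Put
$T_k=T_{s_k}$. We work in the graded algebra $\mathcal A$ whose elements
of degree $n$ are the formal sums $\sum_{\ell(w)=n}b_wT_w$ with bounded
coefficients. A normalized harmonic function satisfies
\begin{equation}\label{eq:mass}
  \sum_{\ell(w)=n}R(w)\varphi(w)=1,
\end{equation}
so it extends to a linear functional on $\mathcal A$ with
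$\varphi(T_w)=\varphi(w)$. Define
\[
  A_j(x)=\cdots(1+xT_{j+1})(1+xT_j),\qquad
  A(x)=\lim_{j\to-\infty}A_j(x)=\sum_{n\ge0}h_nx^n.
\]
Thus $h_n$ is the sum of $T_v$ over the permutations $v$ that have an
increasing word $i_1<\cdots<i_n$. Harmonicity says that
$\varphi(h_1X)=\varphi(X)$ for $X\in\mathcal A$.

Fomin and Stanley \cite{FS94} proved that $A_j(x)$ and $A_j(z)$ commute.
The $h_n$ therefore define a homomorphism from the ring $\Lambda$ of
symmetric functions to $\mathcal A$. The image of each Schur function
$\bs_\lambda$ has nonnegative coefficients \cite{EG87,FG98}. Since
$(1+xT_k)^{-1}=1-xT_k$, the image of the elementary function $e_n$ is the
sum over decreasing words of length $n$.

\subsection{Schubert polynomials and their duals}
Fix $a\in\Z$. The Schubert polynomials of $S_{[a,\infty)}$, in the
variables $x_a,x_{a+1},\ldots$, are given by \cite{FS94}
\begin{equation}\label{eq:FS}
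  A_a(x_a)A_{a+1}(x_{a+1})\cdots=\sum_{w\in S_{[a,\infty)}}\Sch_w(x)\,T_w.
\end{equation}
Those that involve only $x_a,\ldots,x_b$ form a basis of
$\R[x_a,\ldots,x_b]$. Let $\partial_k$ be the divided difference in
$x_k,x_{k+1}$, and put $\partial_w=\partial_{i_n}\cdots\partial_{i_1}$ for a
reduced word of $w$. Then $\partial_w\Sch_{vw}=\Sch_v$ when the lengths of
$v$ and $w$ add, and $\partial_w$ kills all other Schubert polynomials
\cite{Mac91}. In particular, the coefficient of $\Sch_w$ in a series $F$
is $(\partial_wF)(0)$.

A series is \emph{Schubert positive} if it is a combination of Schubert
polynomials with nonnegative coefficients. In finitely many variables,
this property passes to coefficientwise limits. We need three further
facts.
\begin{enumerate}[label=(S\arabic*)]
\item A product of Schubert polynomials is Schubert positive \cite{Mac91}.
\item Setting one variable equal to zero, and renumbering the others in
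order, preserves Schubert positivity \cite[Section~1.2]{BS98}.
\item $\sum_{j\ge a}\partial\Sch_w/\partial x_j
 =\sum_{k:\,s_kw\nearrow w}(k-a+1)\,\Sch_{s_kw}$ \cite{HPSW20}.
\end{enumerate}

By \eqref{eq:D}, $D_w$ is a polynomial with nonnegative coefficients in
the differences $y_k-y_{k+1}$, and only letters $k$ of $w$ occur. If
$y_j=0$ for all large $j$, iterating Monk's rule gives the Cauchy identity
\cite{PS09}
\begin{equation}\label{eq:cauchy}
  \exp\Bigl(\sum_{j\ge a}x_jy_j\Bigr)
  =\sum_{w\in S_{[a,\infty)}}\Sch_w(x)\,D_w(y).
\end{equation}

\begin{lemma}[Weak-order identities]\label{lem:identities}
Let $a<b$, and let $\sum'$ run over the $k\in[a,b-1]$ with
$w\nearrow s_kw$. Then
\begin{align}
  D_w\sum_{j=a}^b(y_j-y_b)&=\sum\nolimits'(k-a+1)\,D_{s_kw},
     && w\in S_{[a,b-1]},\label{eq:right}\\
  D_w\sum_{j=a}^b(y_a-y_j)&=\sum\nolimits'(b-k)\,D_{s_kw},
     && w\in S_{[a+1,b]},\label{eq:left}\\
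  (y_a-y_b)\,D_w&=\sum\nolimits'D_{s_kw},
     && w\in S_{[a+1,b-1]}.\label{eq:both}
\end{align}
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:right} are invariant under adding a constant to
$y$, so we may take $y_j=0$ for $j\ge b$. Apply
$\sum_j\partial/\partial x_j$ to \eqref{eq:cauchy}, use (S3), and compare
the coefficients of $\Sch_w$. Terms with $k\ge b$ vanish, because then
$D_{s_kw}$ is divisible by $y_k-y_{k+1}$. This proves \eqref{eq:right}.
Formula \eqref{eq:D} is invariant under the reflection $j\mapsto-j$
combined with $y_j\mapsto-y_{-j}$, which turns \eqref{eq:right} into
\eqref{eq:left}. Adding the two and dividing by $b-a+1$ gives
\eqref{eq:both}.
\end{proof}

\section{Thoma functions and runaway particles}\label{sec:thoma}
We attach a Thoma parameter to each extremal measure, and show that it is
trivial for sorting measures on $\Z$.

\subsection{The Thoma function}
Thoma's theorem \cite{Tho64}, \cite[Chapter~4]{BO17} describes the
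homomorphisms $\chi:\Lambda\to\R$ that are nonnegative on Schur functions
and have $\chi(h_1)=1$. Writing $\chi_n=\chi(h_n)$, it states that
\begin{equation}\label{eq:thoma}
  H(x):=\sum_{n\ge0}\chi_nx^n
  =\mathrm e^{\gamma x}\prod_{i\ge1}\frac{1+\beta_ix}{1-\alpha_ix}.
\end{equation}
Here $\alpha$ and $\beta$ are nonincreasing nonnegative sequences,
$\gamma\ge0$, and $\gamma+\sum_i(\alpha_i+\beta_i)=1$. The first part of
the next lemma uses the argument behind the Vershik--Kerov ring theorem.

\begin{lemma}[Thoma functions]\label{lem:thoma}
Let $\varphi$ be a normalized harmonic function.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ is extremal, there is a series $H$ of the form
\eqref{eq:thoma}, its \emph{Thoma function}, such that
$\varphi(A(x)X)=H(x)\varphi(X)$ for all $X\in\mathcal A$.
\item If $\varphi(A(x)A(z))=H(x)H(z)$ for a series $H$ with $H(0)=1$, then
almost every component of $\varphi$ has Thoma function $H$.
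\end{enumerate}
\end{lemma}
\begin{proof}
The function $w\mapsto\varphi(\bs_\lambda T_w)$ is nonnegative. It is
harmonic because $\bs_\lambda$ commutes with $h_1$. Since
$h_1^n=\sum_{|\lambda|=n}f^\lambda\bs_\lambda$ with $f^\lambda\ge1$, it is
bounded by $\varphi$, and hence is a multiple of $\varphi$ by (E1). Thus
$\varphi(gX)=\chi(g)\varphi(X)$ for $g\in\Lambda$, where $\chi$ is a
homomorphism to which Thoma's theorem applies.

In (ii), let $\chi'_n$ be the $n$th coefficient of the Thoma function of a
random component. Then $\E\chi_n'=\varphi(h_n)$ and
$\E(\chi_n')^2=\varphi(h_n^2)=\varphi(h_n)^2$, so $\chi_n'$ is almost
surely constant.
\end{proof}

We say that an extremal $\varphi$ is of \emph{Plancherel type} if
$H(x)=\mathrm e^x$.

\subsection{Conditioning on an increasing word}
Let $\varphi$ be extremal with $\alpha_1>0$. The series
$(1-\alpha_1x)H(x)$ has nonnegative coefficients, so
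\begin{equation}\label{eq:ratio}
  \chi_n\ge\alpha_1\chi_{n-1}>0.
\end{equation}
For $X\in\mathcal A$, let $\Pi^k_rX$ be the part of $X$ supported on the
permutations $\sigma$ with $\sigma(k)\ge r$. Put
\[
  q^k_{n,r}(w)=\frac{\varphi\bigl(\Pi_r^k(h_nT_w)\bigr)}{\chi_n}
  \le\varphi(w).
\]
This is $\varphi(w)$ times the probability, starting from $w$, that
particle $k$ is at a position at least $r$ after $n$ further letters,
given that these letters increase.

\begin{proposition}[A runaway particle]\label{prop:runaway}
There are constants $\theta_k\ge0$ and a subsequence of values of $n$
along which
\[
  \lim_{r\to\infty}\lim_nq^k_{n,r}(w)=\theta_k\varphi(w)
  \qquad(k\in\Z,\ w\in S_\Z).
\]
Moreover, $\sum_k\theta_k\ge1$, and $\theta_k\varphi(s_{k-1})=0$ for every
$k$.
\end{proposition}
\begin{proof}
Choose a subsequence along which all the $q^k_{n,r}(w)$ converge. The
limits decrease in $r$; call the double limit $q^k(w)$. A single swap
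moves a particle by at most one. So if $X$ has nonnegative coefficients,
$\Pi_r^k(h_1X)$ lies coefficientwise between $h_1\Pi^k_{r+1}X$ and
$h_1\Pi^k_{r-1}X$. Take $X=h_nT_w$ and use $h_1h_n=h_nh_1$ to obtain
\[
  q^k_{n,r+1}(w)\le\sum_{w\nearrow w'}q^k_{n,r}(w')\le q^k_{n,r-1}(w).
\]
By dominated convergence, $q^k$ is harmonic. Hence
$q^k=\theta_k\varphi$ by (E1).

In the state $s_{k-1}$, particle $k$ is at position $k-1$, immediately to
the left of the particle with which it has swapped. An increasing reduced
continuation cannot move it to the right. Thus $q^k(s_{k-1})=0$, which is
the last assertion.

It remains to bound $\sum_k\theta_k$. Let $Q_n$ be the law of
$(i_1,\ldots,i_n)$ conditioned to increase. By \eqref{eq:ratio}, a prefix
of length $m$ with product $v$ has $Q_n$-probability at most
\[
  \varphi(h_{n-m}T_v)/\chi_n\le\alpha_1^{-m}\varphi(v).
\]
The prefixes of each length are therefore tight. Along a further
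subsequence, $Q_n$ converges to a law $Q$ on infinite increasing sequences.

Call a maximal block of consecutive integers in an increasing word a
\emph{run}. The last letter of a run commutes with all later letters and
can be moved to the end of the word. So the coefficient of $T_v$ in
$h_1h_{n-1}$ is at least the number of runs of the increasing word of $v$.
The expected number of runs under $Q_n$ is thus at most
$\chi_{n-1}/\chi_n\le1/\alpha_1$. By Fatou's lemma, a $Q$-typical sequence
has finitely many runs, and hence one infinite run.

For $r>k$, consider the event that the letter $k-1$ is absent and the
letters $k,\ldots,r-1$ are present. It is a union of cylinders, and on it
particle $k$ is carried to a position at least $r$. It follows that
$\theta_k=q^k(\id)$ is at least the $Q$-probability that the infinite run
starts at $k$. Now sum over $k$.
\end{proof}

\begin{corollary}\label{cor:plancherel}
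An extremal $\varphi$ with $\varphi(s_k)>0$ for all $k\in\Z$ is of
Plancherel type.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:runaway} shows that $\alpha_1=0$. The reflection
$j\mapsto-j$ exchanges $h_n$ with $e_n$, and hence $\alpha$ with $\beta$.
So $\beta_1=0$ as well.
\end{proof}

\section{Demazure modules and the Plancherel case}\label{sec:keys}
We first prove the inequality for Demazure modules. We then approximate a
harmonic function of Plancherel type by ratios of their dimensions.
Throughout the section, $[a,b]$ is a finite window with $m=b-a+1$ points.

\subsection{A submultiplicative inequality}
Let $c=(c_a,\ldots,c_b)$ be a vector of nonnegative integers. Let $V$ be
the irreducible $GL_m(\mathbb C)$-module with extremal weight $c$, and let
$v_c$ be a nonzero vector of that weight. The \emph{Demazure module} is
$V_c=U(\mathfrak b)v_c$, where $\mathfrak b$ is the Lie algebra of the
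upper triangular group $B$. Its character is the \emph{key polynomial}
$\kappa_c(z)$.

Put $\pi_kg=\partial_k(z_kg)$, and define $\pi_w$ from a reduced word in
the same way as $\partial_w$. The Demazure character formula
\cite{Dem74,And85} says that $\kappa_c=z^c$ for nonincreasing $c$, and that
\begin{equation}\label{eq:demazure}
  \pi_k\kappa_c=
  \begin{cases}\kappa_{s_kc},&c_k>c_{k+1},\\
               \kappa_c,&c_k\le c_{k+1}.\end{cases}
\end{equation}
Every Schubert polynomial is a nonnegative combination of key polynomials,
by a theorem of Lascoux and Sch\"utzenberger proved in \cite{RS95}.

\begin{lemma}[Submultiplicativity]\label{lem:submult}
Suppose that $c$ is strictly decreasing on an interval $J\subseteq[a,b]$.
Then, whatever the other entries of $c$,
\[
  (\pi_w\kappa_c)(\one)\le\kappa_c(\one)\cdot(\pi_wz^c)(\one),
  \qquad w\in S_J.
\]
\end{lemma}
\begin{proof}
Let $L$ be the Levi subgroup generated by the diagonal torus and $GL_J$.
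Let $\mathfrak n$ be the nilradical of the parabolic subalgebra
$\mathfrak l+\mathfrak b$, and put $\mathfrak b_L=\mathfrak b\cap\mathfrak l$.
Then $U(\mathfrak b)=U(\mathfrak n)U(\mathfrak b_L)$.

Adding a positive root of $L$ to $c$ increases its Euclidean norm, so the
result is not a weight of $V$. Thus $v_c$ is a highest weight vector for
$L$, and $V_c=U(\mathfrak n)v_c$.

Let $\dot w\in L$ represent $w$, and put $E=U(\mathfrak b_L)\dot wv_c$.
This is a Demazure module for $L$, of dimension $d=(\pi_wz^c)(\one)$. It
is spanned by the $(B\cap L)$-orbit of $\dot wv_c$, so it has a basis
$g_1v_c,\ldots,g_dv_c$ with $g_i\in L$. Since $L$ normalizes
$\mathfrak n$,
\[
  V_{wc}=U(\mathfrak n)E=\sum_{i=1}^dU(\mathfrak n)g_iv_c
        =\sum_{i=1}^dg_iV_c.
\]
Hence $\dim V_{wc}\le d\dim V_c$. Finally,
$\pi_w\kappa_c=\kappa_{wc}$ by \eqref{eq:demazure}, because each letter of
a reduced word of $w$ exchanges two entries that are in decreasing order.
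\end{proof}

We also need the leading term of $\pi_w$. For each $w$ there is a
polynomial $P_w(y,\varepsilon)$ such that
\begin{equation}\label{eq:leading}
  t^{-\ell(w)}(\pi_wz^c)(\one)=P_w(c/t,1/t),\qquad P_w(y,0)=D_w(y).
\end{equation}
It involves only the coordinates $y_k,y_{k+1}$ for letters $k$ of $w$;
compare \cite[Proposition~9.1]{PS09}. To see this, substitute
$z=\one+x/t$. Then $t^{-1}\pi_k$ becomes multiplication by $1+x_k/t$
followed by the divided difference in $x$. The Taylor coefficients of
$z^c$ are polynomials in $y=c/t$ and $1/t$, and at $1/t=0$ they are those
of $\mathrm e^{x\cdot y}$. The value at $1/t=0$ is therefore
$(\partial_w\mathrm e^{x\cdot y})(0)=D_w(y)$, by \eqref{eq:cauchy}.

\subsection{Positivity under translation}
For the rest of the section, $\varphi$ is extremal and of Plancherel type.
Put
\[
  f(x_a,\ldots,x_b)=\varphi\bigl(A_a(x_a)\cdots A_b(x_b)\bigr).
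\]
Define a linear functional $\cL$ on $\R[y_a,\ldots,y_b]$ by
$\cL(\mathrm e^{x\cdot y})=f(x)$. The coefficient of $x^c$ in $f$ lies
between $0$ and $\varphi(h_{c_a}\cdots h_{c_b})=\prod_j1/c_j!$. Hence $f$
is entire and
\begin{equation}\label{eq:moments}
  0\le\cL(y^c)\le1.
\end{equation}
In particular, $\cL$ extends continuously to the Banach algebra of power
series with absolutely summable coefficients. By \eqref{eq:FS} and
\eqref{eq:cauchy},
\begin{equation}\label{eq:LD}
  \cL(D_w)=(\partial_wf)(0)=\varphi(w),\qquad w\in S_{[a,b]}.
\end{equation}

\begin{lemma}[Translation to the left]\label{lem:translate}
For every $t>0$, the series $f(x-t\one)$ is Schubert positive.
\end{lemma}
\begin{proof}
Extend $y$ to a sequence $\hat y$ indexed by $\Z$, with $\hat y_j=1$ for
$j<a$ and $\hat y_j=0$ for $j>b$. We first show that
\begin{equation}\label{eq:hat}
  \cL\bigl(D_w(\hat y)\bigr)\ge0,\qquad w\in S_\Z.
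\end{equation}
Choose $n$ with $w\in S_{[a-n,\infty)}$. For $M\ge0$, consider
\[
  \varphi\bigl(A_{a-n-M}(x_{a-n})\cdots A_{a-1-M}(x_{a-1})\,
               A_a(x_a)\cdots A_b(x_b)\bigr).
\]
By \eqref{eq:FS}, this series is obtained from $\sum_v\varphi(v)\Sch_v$,
with $v\in S_{[a-n-M,\infty)}$, by setting some variables equal to zero and
renumbering the rest. It is Schubert positive by (S2). As $M\to\infty$,
each of the first $n$ factors increases to $A(x_j)$. Since $\varphi$ is of
Plancherel type, the limit is
$\mathrm e^{x_{a-n}+\cdots+x_{a-1}}f(x_a,\ldots,x_b)$. By
\eqref{eq:cauchy}, the coefficient of $\Sch_w$ in this Schubert positive
series is $\cL(D_w(\hat y))$. This proves \eqref{eq:hat}.

Put $Y=y_a+\cdots+y_b$. Fix $b'\ge b$ and set $C=b'-a+1$. Apply
\eqref{eq:left} to $\hat y$, with right endpoint $b'$ and left endpoint
far enough to the left. For $w\in S_{(-\infty,b']}$, it expresses
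$(C-Y)D_w(\hat y)$ as a finite nonnegative combination of polynomials
$D_{w'}(\hat y)$, again with $w'\in S_{(-\infty,b']}$. Iterating and using
\eqref{eq:hat}, we get
\[
  \cL\bigl((1-Y/C)^{\lfloor tC\rfloor}D_w(\hat y)\bigr)\ge0.
\]
For fixed $w$, let $b'\to\infty$. The power converges to
$\mathrm e^{-tY}$ in the Banach algebra, so
$\cL(\mathrm e^{-tY}D_w(\hat y))\ge0$. For $w\in S_{[a,\infty)}$, these
numbers are the Schubert coefficients of
$f(x-t\one)=\cL(\mathrm e^{-tY}\mathrm e^{x\cdot y})$, by
\eqref{eq:cauchy}.
\end{proof}

\subsection{Approximation by random Demazure modules}
By Lemma~\ref{lem:translate}, $f(t(z-\one))$ is a nonnegative combination
of key polynomials. It equals one at $z=\one$. There is therefore a random
weight $c$, whose law depends on $t$, such that
\[
  f\bigl(t(z-\one)\bigr)=\E\,\frac{\kappa_c(z)}{\kappa_c(\one)}.
\]
This Poissonization is in the spirit of the Young bouquet of Borodin and
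Olshanski \cite{BO13}. Given $c$, let $N$ be a random integer vector with
generating function $\kappa_c(z)/\kappa_c(\one)$. Put
\[
  \eta_j=\min\{N_j/t,1\},\qquad
  \psi_t(w)=t^{-\ell(w)}\frac{(\pi_w\kappa_c)(\one)}{\kappa_c(\one)}
  \quad(w\in S_{[a,b]}).
\]
By \eqref{eq:demazure}, $\psi_t\ge0$.

\begin{proposition}[Approximation in a window]\label{prop:window}
As $t\to\infty$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\E g(\eta)\to\cL(g)$ for every polynomial $g$.
\item $\E\bigl|\psi_t(w)-\E[D_w(\eta)\mid c]\bigr|\to0$ for every
$w\in S_{[a,b]}$.
\item $\Prob\{\max_jc_j>(1+\varepsilon)t\}\to0$ for every $\varepsilon>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\E z^N=f(t(z-\one))$. The factorial moment of $N$ of multi-index
$r$ is thus $t^{|r|}\cL(y^r)$, so the moments of $N/t$ converge to those
of $\cL$. For real $s\ge1$, \eqref{eq:moments} gives
$\E s^{N_j}\le\mathrm e^{t(s-1)}$. By Chernoff's bound,
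$\Prob\{N_j>(1+\varepsilon)t\}$ is exponentially small in $t$. Together
with the boundedness of the moments, this shows that $N/t-\eta\to0$ in
every $L^q$ with $q<\infty$. This proves (i). By \eqref{eq:leading},
\[
  \psi_t(w)=\E[P_w(N/t,1/t)\mid c],
\]
and (ii) follows in the same way.

For (iii), write $|c|=\sum_jc_j$ and note that $|N|=|c|$. The monomial
$z^c$ occurs in $\kappa_c$, and Weyl's dimension formula gives
$\kappa_c(\one)\le(|c|+m)^{m^2}$. Hence
$\Prob\{N=c\mid c\}\ge(|c|+m)^{-m^2}$, and
\[
  \Prob\{c_j>(1+\varepsilon)t\}
  \le\Prob\{|N|>2mt\}+(2mt+m)^{m^2}\,\Prob\{N_j>(1+\varepsilon)t\}.
\]
Both terms tend to zero.
\end{proof}

\begin{corollary}[Integral representation]\label{cor:integral}
There is a probability measure $\rho$ on $[0,1]^\Z$ such that
\[
  \varphi(w)=\int D_w\,d\rho,\qquad
  \varphi(A_j(x))=\int\mathrm e^{xy_j}\,d\rho
  \qquad(w\in S_\Z,\ j\in\Z).
\]
\end{corollary}
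\begin{proof}
By Proposition~\ref{prop:window}(i), $\cL$ is integration against a
probability measure on $[0,1]^{[a,b]}$. Shrinking the window amounts to
setting variables of $f$ equal to zero, so these measures are consistent.
Take their projective limit and use \eqref{eq:LD}.
\end{proof}

\section{The classification and the canonical decomposition}
\label{sec:classification}
This section proves Theorem~A and Corollary~B.

\subsection{Existence and extremality}

\begin{proposition}[The measures $\mu^p$]\label{prop:existence}
For every probability vector $p$ on $\Z$, the function $\varphi_p$ is an
extremal normalized harmonic function.
\end{proposition}
\begin{proof}
Nonnegativity is clear from \eqref{eq:D}. Harmonicity follows from
\eqref{eq:both} with $y=u$, on letting $a\to-\infty$ and $b\to\infty$.

Apply \eqref{eq:FS} and \eqref{eq:cauchy} to the tail sums of $p$
truncated on the right, and remove the truncation by monotone convergence.
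This gives
\begin{equation}\label{eq:two}
  \varphi_p\bigl(A_j(x)A_{j+1}(z)\bigr)=\mathrm e^{xu_j+zu_{j+1}}.
\end{equation}
Letting $j\to-\infty$, we get $\varphi_p(A(x)A(z))=\mathrm e^{x+z}$. By
Lemma~\ref{lem:thoma}(ii), almost every component $\varphi'$ of
$\varphi_p$ is of Plancherel type. Let $\rho'$ be its measure from
Corollary~\ref{cor:integral}.

The first two moments of $y_j$ under $\rho'$ are read off linearly from
$\varphi'(A_j(x))$. By \eqref{eq:two} with $z=0$, their averages over the
components are $u_j$ and $u_j^2$. Hence
$\E\int(y_j-u_j)^2\,d\rho'=0$ for every $j$. So $\rho'=\delta_u$ and
$\varphi'=\varphi_p$ almost surely, and $\varphi_p$ is extremal.
\end{proof}

\subsection{The first swap determines the network}

\begin{theorem}[Classification]\label{thm:main}
Let $\varphi$ be an extremal normalized harmonic function on $S_\Z$ with
$p_k:=\varphi(s_k)>0$ for every $k$. Then $\varphi=\varphi_p$.
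\end{theorem}
\begin{proof}
By Corollary~\ref{cor:plancherel}, $\varphi$ is of Plancherel type. Apply
Proposition~\ref{prop:window} in the window $[-n,n]$ with $t=t_n$. Choose
$t_n\ge n$ so large that all of the following errors are at most $1/n$:
\begin{itemize}
\item those in (i), for the polynomials $y_j$ with $|j|\le n$ and $D_w$
with $w\in S_{[-n,n]}$;
\item those in (ii), for $w\in S_{[-n,n]}$;
\item the probability in (iii), for $\varepsilon=1/n$.
\end{itemize}
Write $c^{(n)}$ for the random weight and $\psi^{(n)}$ for $\psi_{t_n}$.
Let $\rho_n$ be the conditional law of $\eta$ given $c^{(n)}$, and put
$u^{(n)}_j=\min\{c^{(n)}_j/t_n,1\}$. Extend $\eta$ and $u^{(n)}$ by zero
outside the window. By compactness, we may pass to a subsequence along
which $(\rho_n,u^{(n)})$ converges in distribution to a pair
$(\rho_\infty,u)$. Here $\rho_\infty$ is a random probability measure on
$[0,1]^\Z$, and $u$ is a random point of $[0,1]^\Z$.

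We first identify the limit of $\psi^{(n)}$. Put
$\psi(w)=\int D_w\,d\rho_\infty$. By (ii), $\psi^{(n)}(w)$ converges in
distribution to $\psi(w)$, so $\psi\ge0$ almost surely. By (i) and
\eqref{eq:LD},
\[
  \E\psi(w)=\varphi(w),\qquad
  \E\int y_j\,d\rho_\infty=\sum_{k\ge j}p_k.
\]
The integral $\int y_j\,d\rho_\infty$ is nonincreasing in $j$, because
$\psi(s_j)\ge0$, and it lies in $[0,1]$. Almost surely, it therefore tends
to one as $j\to-\infty$ and to zero as $j\to\infty$. It follows that
$y_a-y_b\to1$ in $L^1(\rho_\infty)$ as $a\to-\infty$ and $b\to\infty$.
Integrating \eqref{eq:both} shows that $\psi$ is almost surely a
normalized harmonic function.

For any event $\mathcal E$, the function $\E[\psi;\mathcal E]$ is harmonic
and bounded by $\varphi$. By (E1) it equals $\Prob(\mathcal E)\varphi$.
Hence $\psi=\varphi$ almost surely, and
\begin{equation}\label{eq:inprob}
  \psi^{(n)}(w)\longrightarrow\varphi(w)\quad\text{in probability, for
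  every }w.
\end{equation}

We next bound $\varphi$ from above. If $c^{(n)}_k\le c^{(n)}_{k+1}$, then
$\psi^{(n)}(s_k)=1/t_n$ by \eqref{eq:demazure}. Since $p_k>0$,
\eqref{eq:inprob} shows that the probability of this event tends to zero.
Fix $w$ and a finite interval $J$ with $w\in S_J$. With probability
tending to one, $c^{(n)}$ is strictly decreasing on $J$. On that event,
Lemma~\ref{lem:submult} and \eqref{eq:leading} give
\[
  \psi^{(n)}(w)\le P_w\bigl(c^{(n)}/t_n,\,1/t_n\bigr).
\]
By (iii), the right-hand side differs from $D_w(u^{(n)})$ by a term that
tends to zero in probability. Passing to the limit, we obtain almost surely
\begin{equation}\label{eq:upper}
  \varphi(w)\le D_w(u)\qquad\text{for all }w\in S_\Z.
\end{equation}

Fix one $u\in[0,1]^\Z$ that satisfies \eqref{eq:upper}. For $w=s_k$, the
bound reads $p_k\le u_k-u_{k+1}$. The left-hand sides sum to one and the
right-hand sides sum to at most one, so all these inequalities are
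equalities. Thus $D_w(u)=\varphi_p(w)$, and $\varphi\le\varphi_p$. Both
functions satisfy \eqref{eq:mass}, so they coincide.
\end{proof}

Theorem~A follows from Lemma~\ref{lem:sorting},
Proposition~\ref{prop:existence} and Theorem~\ref{thm:main}. Since
$\varphi_p>0$ whenever all $p_k>0$, these functions are exactly the
strictly positive minimal harmonic functions, normalized at the identity.

\subsection{The boundary variable}

\begin{corollary}[Canonical decomposition]\label{cor:decomposition}
The assertions of Corollary~B hold.
\end{corollary}
\begin{proof}
Almost every component of a sorting measure is sorting. By (E2) and
Theorem~A, $K_w(W_n)\to\varphi_P(w)$ almost surely, where
$P_k=\lim_nK_{s_k}(W_n)>0$. The conditional law of the word given the tail
is $\mu^P$. This gives the representation of $\mu$. It also shows that a
tail event $\mathcal E$ agrees almost surely with
$\{\mu^P(\mathcal E)=1\}$, which belongs to $\sigma(P)$. Finally, $P=p$
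almost surely under $\mu^p$, by Proposition~\ref{prop:existence}. Any
mixing measure for $\mu$ is therefore the law of $P$.
\end{proof}

\begin{remark}[Statistics that do not depend on $p$]
Every sorting central measure on $\Z$ has
$\varphi(\bs_\lambda)=f^\lambda/|\lambda|!$, where $f^\lambda$ counts
standard tableaux. In particular, its first $n$ swaps increase with
probability $1/n!$. More generally, their shape under Edelman--Greene
insertion \cite{EG87} has the Plancherel law $(f^\lambda)^2/n!$.
\end{remark}

\section{Sorting networks of the half-line}\label{sec:half}
On $\N$, the runaway particle of Proposition~\ref{prop:runaway} must be
the leftmost one. We remove it and repeat the argument. Removing poles one
at a time is a familiar device in proofs of Thoma-type theorems; see
\cite{Mat19}.

\subsection{Generating series}
Let $\varphi\ge0$ be a function on $S_\N$ that is summable on each level,
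and put
\[
  F_\varphi=\varphi\bigl(A_1(x_1)A_2(x_2)\cdots\bigr)
           =\sum_w\varphi(w)\Sch_w.
\]
For a power series $H$ with $H(0)=1$, we say that $\varphi$ has
\emph{type $H$} if $\varphi(A_1(x)T_w)=H(x)\varphi(w)$ for all
$w\in S_\N$. If $H'(0)=1$, this implies harmonicity. We use the same terms
on $[i,\infty)$, with indices shifted.

\begin{lemma}[Degree criterion]\label{lem:degree}
The function $\varphi$ has type $H$ if and only if
$F_\varphi/\prod_iH(x_i)$ has degree at most $i-1$ in $x_i$ for every $i$.
\end{lemma}
\begin{proof}
Since $A_{j+1}(z)=A_j(z)(1-zT_j)$ and $A_j(z)$ commutes with $A_j(x)$,
\[
  A_j(x)A_{j+1}(z)=A_j(z)\,A_j(x)(1-zT_j).
\]
Use this for $j=i-1,\ldots,1$ to move the factor that contains $z=x_i$ to
the left end of the product defining $F_\varphi$. The result is $A_1(x_i)$
times a polynomial of degree at most $i-1$ in $x_i$. This proves necessity.

Conversely, $\partial_k$ commutes with multiplication by $\prod_iH(x_i)$,
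and it preserves the degree bounds. So
$\partial_wF_\varphi/\prod_iH(x_i)$ does not depend on $x_1$, which gives
\[
  (\partial_wF_\varphi)(x,0,0,\ldots)=H(x)\,(\partial_wF_\varphi)(0).
\]
By \eqref{eq:FS}, this is the identity
$\varphi(A_1(x)T_w)=H(x)\varphi(w)$.
\end{proof}

Suppose that $\varphi$ has type $H$, and let $\psi$ be its restriction to
$S_{[2,\infty)}$. For $w\in S_{[2,\infty)}$, the identity
$A_2(x)=A_1(x)(1-xT_1)$ gives
\begin{equation}\label{eq:restrict}
  \psi(A_2(x)T_w)=H(x)\bigl(\varphi(w)-x\varphi(s_1w)\bigr).
\end{equation}
Let $1/\tau$ be the radius of convergence of $H$. If $H(x)(1-\theta x)$
has nonnegative coefficients and $\theta\ge0$, then the $n$th coefficient
of $H$ is at least $\theta^n$, so $\theta\le\tau$. Hence
\begin{equation}\label{eq:first}
  \varphi(s_1w)\le\tau\varphi(w),\qquad w\in S_{[2,\infty)}.
\end{equation}
By \eqref{eq:restrict}, equality holds for all such $w$ if and only if
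$\psi$ has type $(1-\tau x)H(x)$. In any case, the definition of type gives
\begin{equation}\label{eq:factor}
  F_\varphi=H(x_1)\,F_\psi(x_2,x_3,\ldots).
\end{equation}

\subsection{Removing the fastest particle}

\begin{theorem}[Classification on the half-line]\label{thm:half}
The extremal normalized harmonic functions on $S_\N$ with
$\varphi(s_k)>0$ for all $k\ge1$ are exactly the functions $\varphi^a$,
where $a$ is a full paintbox. Moreover, $\varphi^a(s_k)=a_k$.
\end{theorem}
\begin{proof}
Let $a$ be a full paintbox, and put $G_i(x)=\prod_{j\ge i}(1-a_jx)^{-1}$.
The left-hand side of \eqref{eq:paintbox} is $\prod_iG_i(x_i)$. It is
Schubert positive by (S1), because the complete symmetric polynomials in
$x_1,\ldots,x_j$ are Schubert polynomials. Its linear term gives
$\varphi^a(s_k)=a_k$. By Lemma~\ref{lem:degree}, the restriction of
$\varphi^a$ to $S_{[i,\infty)}$ has type $G_i$ for every $i$. In
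particular, $\varphi^a$ is harmonic.

By Lemma~\ref{lem:thoma}(ii), almost every component $\varphi'$ of
$\varphi^a$ has type $G_1$. Suppose that its restriction to
$S_{[i,\infty)}$ almost surely has type $G_i$. Then \eqref{eq:first} gives
$\varphi'(s_iw)\le a_i\varphi'(w)$ for $w\in S_{[i+1,\infty)}$. Equality
holds for the average $\varphi^a$, so it holds almost surely, and the next
restriction has type $G_{i+1}$. By induction and \eqref{eq:factor},
$F_{\varphi'}=\prod_iG_i(x_i)$ almost surely. Thus $\varphi^a$ is extremal.

Conversely, let $\varphi$ be extremal with all $\varphi(s_k)>0$, and let
$H$ be its Thoma function. Then $\varphi$ has type $H$, with
$\tau=\alpha_1$. By \eqref{eq:first}, $\alpha_1\ge\varphi(s_1)>0$, so
Proposition~\ref{prop:runaway} applies. We have $\theta_k=0$ for $k\ge2$
because $\varphi(s_{k-1})>0$, and for $k\le0$ because those particles never
move. Hence $\theta_1\ge1$.

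Let $w\in S_{[2,\infty)}$. An increasing continuation of $w$ moves
particle $1$ only if it starts with the letter $1$. For $r\ge2$,
\eqref{eq:ratio} therefore gives
\[
  q^1_{n,r}(w)\le\frac{\chi_{n-1}}{\chi_n}\,\varphi(s_1w)
  \le\frac{\varphi(s_1w)}{\alpha_1}.
\]
In the limit, $\alpha_1\varphi(w)\le\varphi(s_1w)$. So equality holds in
\eqref{eq:first}. In particular $\varphi(s_1)=\alpha_1<1$, and the
restriction $\psi$ has type $H^-(x)=(1-\alpha_1x)H(x)$.

We claim that the normalized harmonic function
$\tilde\psi(w)=(1-\alpha_1)^{-\ell(w)}\psi(w)$ on $S_{[2,\infty)}$ is
extremal. Otherwise, Lemma~\ref{lem:thoma}(ii) lets us split its components
into two groups and write $\psi=\psi'+\psi''$, with nonproportional
nonnegative summands that both have type $H^-$. Consider
\[
  H(x_1)F_{\psi'}(x_2,x_3,\ldots)
  =\frac1{1-\alpha_1x_1}\,\psi'\bigl(A_1(x_1)A_2(x_2)\cdots\bigr).
\]
This series is Schubert positive by \eqref{eq:FS} and (S1), and the same
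holds with $\psi''$ in place of $\psi'$. By \eqref{eq:factor}, the two
series add up to $F_\varphi$. They are therefore of the form $F_{\varphi'}$
and $F_{\varphi''}$, with $\varphi=\varphi'+\varphi''$. Moreover,
\[
  \frac{F_{\varphi'}}{\prod_{i\ge1}H(x_i)}
  =\frac{F_{\psi'}}{\prod_{i\ge2}H^-(x_i)}\,\prod_{i\ge2}(1-\alpha_1x_i).
\]
Lemma~\ref{lem:degree}, applied on $[2,\infty)$, shows that this has degree
at most $i-1$ in $x_i$. Applied on $\N$, it then shows that $\varphi'$ has
type $H$ and is harmonic. But $\varphi'$ restricts to $\psi'$, so it is not
a multiple of $\varphi$. This contradicts (E1) and proves the claim.

The function $\tilde\psi$ satisfies our hypotheses on $[2,\infty)$, and its
Thoma function is $H^-(x/(1-\alpha_1))$. By induction,
$\varphi(s_k)=\alpha_k$ for every $k$, and
\[
  F_\varphi=\prod_{i\ge1}\Bigl(H(x_i)\prod_{j<i}(1-\alpha_jx_i)\Bigr).
\]
Since $\sum_k\alpha_k=\sum_k\varphi(s_k)=1$, we have $\beta=0$ and
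$\gamma=0$. Thus $\alpha$ is a full paintbox and $\varphi=\varphi^\alpha$.
\end{proof}

Together with Lemma~\ref{lem:sorting}, this proves Theorem~C. The proof of
Corollary~\ref{cor:decomposition} also applies on $\N$. Every sorting
central measure on $\N$ is therefore a unique mixture of the measures
given by \eqref{eq:paintbox}, and the paintbox generates its tail.

\end{document}
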